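\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
\Large\bf Optimal Gaussian approximation of Hawkes processes with a large initial intensity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Hawkes process is a point process in which every event raises the rate of later events. For an exponential exciting function, Gao and Zhu proved that its fluctuations become Gaussian as the initial intensity $n$ grows. We find the exact rate of this convergence for every locally integrable exciting function: in the uniform norm it is $\log n/\sqrt n$. The upper bound comes from a non-asymptotic inequality of Koml\'os--Major--Tusn\'ady type, which requires no Markov property and no regularity, moment or stability condition. We also obtain rates when the initial intensity and the time grow together.
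\end{abstract}

\section{Introduction}

Consider events that arrive at distinct random times in $(0,\infty)$, and let $N_t$ count those up to time $t$. We call $N$ a linear Hawkes process if its intensity, given its own past, is
\begin{equation}\label{eq:model}
\lambda_t=g(t)+\int_{(0,t)}h(t-s)\,dN_s .
\end{equation}
Here $h$ is the exciting function, and the base rate $g$ accounts for outside arrivals and for events before time zero. Unless more is stated, we assume only that $g$ and $h$ are nonnegative and locally integrable. Both vanish on the negative axis. The model goes back to Hawkes \cite{Hawkes} and is a standard description of clustered arrivals, such as trades, defaults and aftershocks.

We are mainly interested in the regime
\begin{equation}\label{eq:regime}
g=\mu+nf,\qquad Z_t:=nf(t)+\int_{(0,t]}h(t-s)\,dN_s,\qquad n\to\infty,
\end{equation}
where $\mu\ge0$ and the profile $f\ge0$ are fixed. Gao and Zhu \cite{GZ} introduced it for $h(t)=\alpha e^{-\beta t}$ and $f(t)=e^{-\beta t}$, in which case $Z$ is a Markov process started at $n$. They proved functional central limit theorems for $Z$ and $N$, without a rate, and left the non-Markovian case aside.

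Our main result (Theorem~\ref{thm:main}) couples the martingale part of $N$ with a time-changed Brownian motion. The uniform error on $[0,T]$ is at most of order $K_T\log(e+\E N_T)$, where $K_T$ is the mean size of a family observed for a time $T$. The implied constant is absolute, so $h$ may be unbounded, discontinuous or heavy-tailed. Theorem~\ref{thm:lower} shows that the logarithm is necessary for every $h$ and $g$. Together they give the exact rate in the regime \eqref{eq:regime} (Theorem~\ref{thm:fixed}). The explicit dependence on $K_T$ then lets the horizon grow with $n$ (Theorem~\ref{thm:long}).

\textbf{Related Literature.}
Gaussian limits at high intensity are known for non-Markovian exciting functions. See Gao and Zhu \cite{GZ2} for stationary processes, and Li and Pang \cite{LP} and Sen et al.\ \cite{Sen} for nonstationary marked ones. These are weak convergence theorems. Logarithmic errors are known for Markov models. Kurtz \cite{Kurtz} derived them for density-dependent chains from the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, and Prodhomme \cite{Prod} extended them to long times. Chevallier et al.\ \cite{CMT} proved a strong diffusion approximation for Hawkes processes with Erlang kernels. We therefore do not regard the upper bound for an exponential $h$ on a fixed interval as new.

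For general $h$, the functional rates that we know of concern a fixed sub-critical process over a long time $T$. Besan\c con et al.\ \cite{BCDM} obtained $T^{-1/6}\log T$ for a linearly interpolated process. Massat \cite{Massat} obtained $T^{-1/10}\log T$ for the martingale itself, in a class that includes nonlinear and marked processes. In the linear case, Corollary~\ref{cor:bm} improves the latter to $T^{-1/2}\log T$. Rates for a single time are in \cite{HHKR}, and rates towards the non-Gaussian limits of nearly critical processes are in \cite{CMR}.

Our proof has two stages. The first follows Kurtz's time-change argument and replaces $N$ by a discrete model with Gaussian noise and random variances. The second removes the randomness of the variances by means of a Stein kernel. Stein kernels were brought into strong approximation by Chatterjee \cite{Chat}. Our transport inequality is a convex-order form of one due to Ledoux, Nourdin and Peccati \cite{LNP}; Laha and Austern \cite{LA} have a related one-dimensional bound. The new step uses the fact that an antisymmetric matrix can be added to a Stein kernel at no cost. We choose it so that each interaction between two dyadic scales is charged to the finer one, with a shift that depends on the generation. Dyadic scales come from \cite{KMT}, and the splitting is modelled on the paraproduct of harmonic analysis.

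\textbf{Organization of this paper.} Section~2 states the results and Section~3 proves them. Four auxiliary propositions are proved in the appendix.

\section{Main results}

Write $\|x\|_T=\sup_{0\le t\le T}|x(t)|$, and for $p\ge1$ let
\[
\cW_{p,T}(X,X')=\inf\big(\E\|X-X'\|_T^p\big)^{1/p},
\]
where the infimum is over all couplings. Convergence in this distance implies convergence in distribution on $D[0,T]$. With $*$ denoting convolution, define
\[
R=\sum_{l\ge1}h^{*l},\qquad K_T=1+\int_0^TR(t)\,dt,\qquad \cR x=x+R*x .
\]
Then $\|\cR x\|_T\le K_T\|x\|_T$. The number $K_T$ is finite for $T<\infty$, and $K_\infty=(1-\|h\|_{L^1})^{-1}$ if $\|h\|_{L^1}<1$. Finally, put
\[
q=\cR g,\qquad m(t)=\int_0^tq(s)\,ds=\E N_t,\qquad
\Lambda_t=\int_0^t\lambda_s\,ds,\qquad M=N-\Lambda .
\]

\subsection{A non-asymptotic approximation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<T\le\infty$, suppose that $K_T$ and $m(T)$ are finite, and put $\ell_0=\log(e+m(T))$. For every $\ell\ge\ell_0$ there is a coupling of $N$ with a standard Brownian motion $B$ such that
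\begin{equation}\label{eq:main}
\PP\big(\|M-B\circ m\|_T>CK_T\,\ell\big)\le e^{-\ell}.
\end{equation}
For every $p\ge1$ there is a coupling such that
\begin{equation}\label{eq:mainLp}
\big(\E\|M-B\circ m\|_T^p\big)^{1/p}\le C_pK_T\,\ell_0,
\end{equation}
where $C_p$ depends only on $p$. Both bounds hold for $\|N-m-\cR(B\circ m)\|_T$ with $K_T^2$ in place of $K_T$.
\end{theorem}

Unlike the coupling of \cite{KMT}, ours depends on $\ell$. This does not affect the rates below. The next result shows that the logarithm cannot be improved.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, if $T<\infty$ and $m(T)\ge1/c$, every coupling of $N$ with a standard Brownian motion $B$ satisfies
\[
\PP\big(\|N-m-\cR(B\circ m)\|_T\ge c\log m(T)\big)\ge1-m(T)^{-c/K_T^2}.
\]
\end{theorem}

As an illustration, let $P(b)$ be the probability that $N$ reaches a boundary $b(\cdot)$ by time $T$, and let $\bar P(b)$ be the same probability for the Gaussian process $m+\cR(B\circ m)$. Theorem~\ref{thm:main} gives, for every boundary,
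\[
\bar P(b+CK_T^2\ell)-e^{-\ell}\le P(b)\le\bar P(b-CK_T^2\ell)+e^{-\ell}.
\]

\subsection{Limit theorems with large $n$}

Now let $g=\mu+nf$, and define
\[
\psi(t)=\int_0^t(\cR f)(s)\,ds,\qquad
H=\cR(B\circ\psi),\qquad\text{so that}\quad H_t=\int_0^tK_{t-s}\,dB(\psi(s)).
\]
If $h$ is right-continuous and of locally bounded variation, let $dh$ be the signed measure with $dh([0,t])=h(t)$, and define
\[
z(t)=f(t)+\int_{[0,t]}\psi(t-u)\,dh(u),\qquad G_t=\int_{[0,t]}H_{t-u}\,dh(u).
\]

\begin{theorem}\label{thm:fixed}
Let $p\ge1$, $T<\infty$ and $\psi(T)>0$. There are $c,C>0$ such that, for all large $n$,
\[
c\,\frac{\log n}{\sqrt n}\le\cW_{p,T}\Big(\frac{N-n\psi}{\sqrt n},\,H\Big)\le C\,\frac{\log n}{\sqrt n}.
\]
If $h$ is right-continuous and of locally bounded variation, the upper bound also holds for $\cW_{p,T}((Z-nz)/\sqrt n,\,G)$. If $h$ is exponential, so does the lower bound.
\end{theorem}

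For $h(t)=\alpha e^{-\beta t}$ and $f(t)=e^{-\beta t}$ we have $R(t)=\alpha e^{(\alpha-\beta)t}$, $z(t)=e^{(\alpha-\beta)t}$ and
\begin{equation}\label{eq:exp}
G_t=\alpha\int_0^te^{(\alpha-\beta)(t-s)}\,dB(\psi(s)),\qquad
H_t=\frac{G_t}{\alpha}+\frac\beta\alpha\int_0^tG_s\,ds .
\end{equation}
These are the limits in \cite[Theorem~2]{GZ}, so Theorem~\ref{thm:fixed} contains that theorem.

\subsection{Limit theorems with large $n$ and large time}

\begin{theorem}\label{thm:long}
Let $0<\|f\|_{L^1}<\infty$, $p\ge1$ and $n\ge2$. The constants below do not depend on $n$ or $T$.

(i) (Super-critical case) Suppose $1<\|h\|_{L^1}<\infty$, and let $\kappa>0$ solve $\int_0^\infty e^{-\kappa t}h(t)\,dt=1$. Then
\[
\cW_{1,\infty}\Big(e^{-\kappa\,\cdot}\,\frac{N-n\psi}{\sqrt n},\ e^{-\kappa\,\cdot}H\Big)\le Cn^{-1/6}\log n .
\]

(ii) (Critical case) Suppose $\|h\|_{L^1}=1$ and $\mu=0$, and let $s_T^2=\operatorname{Var}H_T$. There is $T_0$ such that, for $T_0\le T<\infty$,
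\[
\cW_{p,T}\Big(\frac{N-n\psi}{s_T\sqrt n},\ \frac{H}{s_T}\Big)\le C\sqrt{\frac{K_T}{n}}\,\log(nK_T).
\]
The right side tends to zero if $T=o(n/\log^2n)$.

(iii) (Sub-critical case) Suppose $\|h\|_{L^1}<1$. For $0<T\le\infty$, with $\mu T=0$ if $\mu=0$,
\[
\cW_{p,T}\Big(\frac{N-n\psi}{\sqrt n},\ H\Big)\le C\,\frac{\log n+\mu T}{\sqrt n}.
\]
The same bound holds for $(Z-nz)/\sqrt n$ and $G$ if $h$ is right-continuous and of bounded variation on $[0,\infty)$.
\end{theorem}

We compare each part with the exponential case in \cite[Theorem~4]{GZ}. Part (i) covers all times, whereas \cite{GZ} stops before $\log n/(2\kappa)$. We do not claim that the exponent $1/6$ is sharp. The range in part (ii) is optimal up to the logarithms, because at times of order $n$ the limit found in \cite{GZ} is not Gaussian.

In the sub-critical case, \cite{GZ} gives only finite-dimensional limits for $Z$. By \eqref{eq:exp}, $e^{(\beta-\alpha)t/2}G_t$ is an Ornstein--Uhlenbeck process. Part (iii) shows that $(Z_t-nz(t))/\sqrt{nz(t)}$ is within $Cn^{-(1-s)/2}\log n$ of it in $\cW_{p,T}$, for $T=s\log n/(\beta-\alpha)$ and any $0<s<1$.

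Theorem~\ref{thm:main} also applies to a fixed process over a long time.

\begin{corollary}\label{cor:bm}
Let $g\equiv\mu>0$, $\|h\|_{L^1}<1$ and $\int_0^\infty th(t)\,dt<\infty$. For $p\ge1$ and $T\ge2$,
\[
\cW_{p,1}\Big(\frac{M_{T\,\cdot}}{\sqrt T},\ \sqrt{\mu K_\infty}\,B\Big)\le C\,\frac{\log T}{\sqrt T}.
\]
\end{corollary}

\section{Proofs of Main Results}

Up to the end of Section~\ref{sec:lower}, $C$ denotes an absolute constant whose value may change, and $K=K_T$. We join couplings that share a marginal by the usual gluing lemma. In particular, a coupling on $[0,T]$ extends to one on the half-line.

\subsection{Representations of Hawkes processes}\label{sec:rep}

In the branching construction \cite{HO}, generation zero is a Poisson process with rate $g$, and each point $s$ independently has children at rate $h(\cdot-s)$. Generation $l$ then has mean rate $h^{*l}*g$. Hence $\E N_t=m(t)$, and
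\begin{equation}\label{eq:excess}
h^{*l}*q\le q\qquad(l\ge1).
\end{equation}
As in \cite{GZ}, when $g=\mu+nf$ the construction gives $N=N^{(0)}+N^{(1)}$, where the summands are independent Hawkes processes with base rates $nf$ and $\mu$.

By Fubini's theorem, $\Lambda-m=h*(N-m)=h*(\Lambda-m)+h*M$. Solving this renewal equation gives
\begin{equation}\label{eq:resolvent}
\Lambda-m=R*M,\qquad N-m=\cR M .
\end{equation}

We use two classical facts. First, if $\Lambda_\infty=\infty$, then $N_t=P(\Lambda_t)$ for a unit-rate Poisson process $P$ \cite[Theorem~7.4.I]{DVJ}. When only a finite interval $[0,T]$ matters, we can ensure $\Lambda_\infty=\infty$ by adding one to $g$ after $T$. Second, $P$ can be coupled with a standard Brownian motion $W$ so that, for absolute constants $c_1,c_2,c_3>0$ and all $U\ge1$ and $y\ge0$,
\begin{equation}\label{eq:KMT}
\PP\Big(\sup_{u\le U}|P(u)-u-W(u)|>c_1\log U+y\Big)\le c_2e^{-c_3y};
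\end{equation}
see \cite{KMT} and \cite[Chapter~7, Corollary~5.3]{EK}.

\subsection{Preliminaries}

The four propositions of this section are proved in the appendix. Put $a_0=1$ and $a_l=\int_0^Th^{*l}(t)\,dt$, so that $K=\sum_{l\ge0}a_l$, and let
\[
\Gamma=\sum_{l\ge0}\big(a_l^{1/4}+a_l\big).
\]
Note that $\sum_la_l^{1/2}\le\Gamma$.

\begin{proposition}\label{prop:gamma}
We have $K\le\Gamma\le29K$.
\end{proposition}

For matrices, write $E:E'=\sum_{i,j}E_{ij}E'_{ij}$, and let $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ be the Euclidean operator norm and the Hilbert--Schmidt norm. Row and column sums always mean sums of absolute values. By Schur's test, $\|E\|_\op^2$ is at most the largest row sum times the largest column sum.

\begin{proposition}\label{prop:transport}
Let $L>0$. Let a random vector $Y\in\R^d$ and a random $d\times d$ matrix $\Theta$ be square integrable, and suppose that
\begin{equation}\label{eq:stein}
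\E[Y\cdot\nabla\varphi(Y)]=\E[(LI+\Theta):\nabla^2\varphi(Y)]\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
\end{equation}
Let $\zeta\sim\mathcal N(0,I)$ be independent of $(Y,\Theta)$. Then $Y$ can be coupled with $Y^*\sim\mathcal N(0,LI)$ so that, for every convex $\Psi:\R^d\to[0,\infty)$,
\[
\E\,\Psi(Y-Y^*)\le\E\,\Psi\big(\Theta\zeta/\sqrt L\big).
\]
\end{proposition}

Adding an antisymmetric matrix to $\Theta$ leaves \eqref{eq:stein} unchanged, but it can make $\Theta\zeta$ much smaller. We now describe the change that we will use.

Let $d=2^\nu$ with $\nu\ge1$. For $0\le j\le\nu$, let $\Pi_j$ average a vector of $\R^d$ over the dyadic blocks of length $2^j$, and set $\Pi_{\nu+1}=0$. The matrices $\Delta_j=\Pi_j-\Pi_{j+1}$, $0\le j\le\nu$, are mutually orthogonal projections with sum $I$. For $s\in\mathbb Z$ define
\[
\cT_s(E)=\sum_{j<j'+s}\Delta_jE\Delta_{j'}+\sum_{j\ge j'+s}\Delta_{j'}E^\top\Delta_j .
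\]
Then $\cT_s(E)-E$ is antisymmetric and $\|\cT_s(E)\|_\HS\le2\|E\|_\HS$. Let $\one_k\in\R^d$ be the indicator of $\{1,\dots,k\}$, and put $\|y\|_*=\max_{k\le d}|\one_k\cdot y|$.

\begin{proposition}\label{prop:haar}
Let $\rho,\gamma>0$, $s=\lfloor\frac12\log_2\gamma\rfloor$ and $1\le k\le d$. Let $Q$ be a $d\times d$ matrix with row sums at most $\rho$ and column sums at most $\rho\gamma$. There is a matrix $\cA$, whose $i$th row is a fixed linear function of the $i$th row of $Q$, such that
\[
\one_k\cdot\cT_s(\diag(y)Q)\,\zeta=y\cdot\cA\zeta\qquad\text{for all }y,\zeta\in\R^d,
\]
and $\|\cA\|_\op\le8\rho\gamma^{1/4}$ and $\|\cA\|_\HS\le8\rho\gamma^{1/4}\sqrt{\nu+1}$.
\end{proposition}

\begin{proposition}\label{prop:expo}
Let $y_1,\dots,y_d$ be adapted to a filtration $(\cF_i)$, with $\E[e^{\theta y_i}\mid\cF_{i-1}]\le e^{\theta^2/2}$ for all $\theta\in\R$. Let $\cA$ be a random matrix whose $i$th row is $\cF_{i-1}$-measurable. Suppose that $\|\cA\|_\op\le\sigma$ and $\|\cA\|_\HS\le\sigma\sqrt{\nu+1}$ for a constant $\sigma>0$. If $\zeta\sim\mathcal N(0,I)$ is independent of $\cF_d$, then
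\[
\E\exp\big(|y\cdot\cA\zeta|/(4\sigma)\big)\le2d .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

The case $m(T)=0$ is trivial. Until Section~\ref{sec:end} we assume $T<\infty$ and $m(T)>0$. Let $A\ge256$ be a large absolute constant, to be fixed below; before it is fixed, $C$ does not depend on it. Set
\[
L=A\Gamma^2\ell,\qquad b=\frac{L}{4\Gamma},\qquad\varepsilon=\sqrt{L\ell}=\sqrt A\,\Gamma\ell .
\]
Let $d=2^\nu$ be the smallest power of two with $d\ge m(T)/L+2$. Then $d\le2e^\ell$. Call an event \emph{likely} if its complement has probability at most $e^{-\ell}/10$.

\subsubsection{A discrete model with Gaussian noise}

Let $t_0=0$, and for $1\le i\le d$ let
\begin{equation}\label{eq:cells}
t_i=\max\{t\le T:m(t)\le iL\},\qquad J_i=(t_{i-1},t_i].
\end{equation}
Then $m(t_i)=\min(iL,m(T))$ and $\int_{J_i}q\le L$. For $l\ge1$ define a $d\times d$ matrix $r^{(l)}$ with zero first row by
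\[
r^{(l)}_{i+1,j}=\frac1L\int_{J_i}\int_{J_j}h^{*l}(t-s)\,q(s)\,ds\,dt\qquad(1\le i<d),
\]
and let $r=\sum_{l\ge1}r^{(l)}$. These matrices are strictly lower triangular. By \eqref{eq:excess} and the definition of $a_l$,
\begin{equation}\label{eq:rowcol}
r^{(l)}\text{ has row sums at most }1\text{ and column sums at most }a_l .
\end{equation}
Schur's test gives $\|r\|_\op\le\sum_{l\ge1}a_l^{1/2}\le\Gamma$.

Fix an odd $C^1$ function $\chi$ with $0\le\chi'\le1$, $\chi(y)=y$ for $|y|\le1$, and $\chi'(y)=0$ for $|y|\ge2$. Write $\chi_a(y)=a\chi(y/a)$. Let $W$ be the Brownian motion in \eqref{eq:KMT}. Starting from $\tau_0=0$, define for $i=1,\dots,d$
\begin{gather*}
x_i=\sum_{j<i}r_{ij}\eta_j,\qquad v_i=L+\chi_{L/4}(x_i),\qquad\tau_i=\tau_{i-1}+v_i,\\
Y_i=W(\tau_i)-W(\tau_{i-1}),\qquad\eta_i=\chi_b(Y_i).
\end{gather*}
We have $L/2\le v_i\le2L$. The $\tau_i$ are stopping times for $W$, so the variables $\xi_i=Y_i/\sqrt{v_i}$ are independent standard normals. Let $\cF_i=\sigma(\xi_1,\dots,\xi_i)$. Then $x_i$ and $v_i$ are $\cF_{i-1}$-measurable.

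Given $\cF_{i-1}$, the variable $\eta_i$ is symmetric and $|\eta_i|\le|Y_i|$. Hence
\begin{equation}\label{eq:subg}
\E[e^{\theta\eta_i}\mid\cF_{i-1}]\le\E[\cosh(\theta Y_i)\mid\cF_{i-1}]\le e^{\theta^2L}.
\end{equation}
Each row of $r$ has Euclidean norm at most $\Gamma$, so $\E e^{\theta x_i}\le e^{\theta^2L\Gamma^2}$. Therefore
\begin{equation}\label{eq:trunc}
\E x_i^2\le2L\Gamma^2,\qquad\PP(|x_i|>L/4)\le2e^{-A\ell/64},\qquad\PP(|Y_i|>b)\le2e^{-A\ell/64}.
\end{equation}
For large $A$, the following event is thus likely:
\[
\Omega_1=\{|x_i|\le L/4\text{ and }|Y_i|\le b\text{ for all }i\}.
\]

Let $S$ be the piecewise linear function on $[0,dL]$ with $S(0)=0$ and $S(iL)=Y_1+\dots+Y_i$. On $J_j$, the derivative of $S\circ m$ is $Y_jq/L$. Hence
\[
(rY)_{i+1}=\int_{J_i}\big(R*(S\circ m)'\big)(t)\,dt .
\]
On $\Omega_1$ we have $v_i=L+(rY)_i$ for all $i$. Summing gives
\begin{equation}\label{eq:tau}
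\tau_{i+1}=(i+1)L+\big(R*(S\circ m)\big)(t_i)\qquad(0\le i<d).
\end{equation}

\subsubsection{Comparison of $M$ with the discrete model}

Since $\log(2dL)\le C\ell+\sqrt L\le C\varepsilon$, the bound \eqref{eq:KMT} shows that, for a suitable $C$, the event
\[
\Omega_2=\Big\{\sup_{u\le2dL}|P(u)-u-W(u)|\le C\varepsilon\Big\}
\]
is likely. So is
\[
\Omega_3=\Big\{|W(u)-W(u')|\le C\sqrt{\ell(|u-u'|+L)}\ \text{ for all }u,u'\in[0,2dL]\Big\}.
\]
This follows from a union bound over the pairs of multiples of $L$, and over the oscillations of $W$ between consecutive multiples, because $d\le2e^\ell$. We work on $\Omega_1\cap\Omega_2\cap\Omega_3$.

We first show that $\Lambda_T\le2dL$. Let $t^*=\max\{t\le T:\Lambda_t\le2dL\}$. For $t\le t^*$,
\[
|M_t|=|P(\Lambda_t)-\Lambda_t|\le C\varepsilon+|W(\Lambda_t)|\le C\sqrt d\,\varepsilon .
\]
Since $K\varepsilon\le\Gamma\varepsilon=L/\sqrt A$, equation \eqref{eq:resolvent} gives
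\[
\Lambda_{t^*}\le m(T)+CK\sqrt d\,\varepsilon\le dL\,(1+C/\sqrt A).
\]
Now fix $A$ so large that $\Omega_1$ is likely and $C/\sqrt A<1$. Then $\Lambda_{t^*}<2dL$, and the continuity of $\Lambda$ forces $t^*=T$.

Let $\cE=\|M-S\circ m\|_T<\infty$ and $i^*=\lceil m(T)/L\rceil$. Note that $i^*<d$ and $t_{i^*}=T$. Comparing \eqref{eq:resolvent} with \eqref{eq:tau}, we get
\[
|\Lambda_{t_i}-\tau_{i+1}|\le2L+K\cE\qquad(0\le i\le i^*).
\]
Take $1\le i\le i^*$ and $t\in[t_{i-1},t_i]$. As $\Lambda$ is nondecreasing and $v_{i+1}\le2L$, we have $|\Lambda_t-\tau_i|\le4L+K\cE$. Also, $S(m(t))$ lies between $W(\tau_{i-1})$ and $W(\tau_i)$. Thus
\begin{align*}
|M_t-S(m(t))|&\le|M_t-W(\Lambda_t)|+|W(\Lambda_t)-W(\tau_i)|+|Y_i|\\
&\le C\varepsilon+C\sqrt{\ell K\cE}.
\end{align*}
Taking the supremum over $t$ and solving for $\cE$ gives
\begin{equation}\label{eq:step1}
\|M-S\circ m\|_T\le C\varepsilon+CK\ell\le C\varepsilon .
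\end{equation}

\subsubsection{Comparison of the discrete model with a Gaussian random walk}

We first compute a Stein kernel for $Y$, viewed as a $C^1$ function of $\xi$. Put
\[
\delta_i=\frac{\chi_{L/4}'(x_i)}{2\sqrt{v_i}},\qquad V=\diag(v_i),\qquad D=\diag(\delta_i\xi_i),\qquad X=\diag(\chi_b'(Y_i)).
\]
The variable $\delta_i$ is $\cF_{i-1}$-measurable, and $|\delta_i|\le L^{-1/2}$. Moreover $|D_{ii}|\le|Y_i|/L$, and $X_{ii}=0$ unless $|Y_i|\le2b$. So we always have
\begin{equation}\label{eq:XD}
|X_{ii}D_{ii}|\le\frac{2b}{L}=\frac1{2\Gamma}.
\end{equation}
Differentiating $Y_i=\sqrt{v_i}\,\xi_i$ shows that the Jacobian $J=(\partial Y_i/\partial\xi_j)$ satisfies $J=V^{1/2}+DrXJ$. Let $\Xi=JV^{1/2}$ and $Q=rX\Xi$. Then
\[
\Xi=V+DQ,\qquad Q=rXV+rXDQ .
\]
The matrix $rXD$ is nilpotent, so $Q=\sum_{p\ge0}(rXD)^prXV$.

Expand each factor $r$ into generations. This gives $Q=\sum_\omega Q_\omega$, a sum over the finite words $\omega=(l_0,\dots,l_p)$ of positive integers, where
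\[
Q_\omega=r^{(l_0)}XD\,r^{(l_1)}XD\cdots r^{(l_p)}XV .
\]
Each $r^{(l)}$ is strictly lower triangular, so row $i$ of $Q_\omega$ is $\cF_{i-1}$-measurable. By \eqref{eq:rowcol} and \eqref{eq:XD}, $Q_\omega$ has row sums at most $\rho_\omega$ and column sums at most $\rho_\omega\gamma_\omega$, where
\[
\rho_\omega=2L(2\Gamma)^{-p},\qquad\gamma_\omega=a_{l_0}\cdots a_{l_p}.
\]
We omit the words with $\gamma_\omega=0$. For $\vartheta\in\{\frac14,\frac12\}$,
\begin{equation}\label{eq:words}
\sum_\omega\rho_\omega\gamma_\omega^{\vartheta}\le2L\sum_{p\ge0}(2\Gamma)^{-p}\Gamma^{p+1}=4L\Gamma .
\end{equation}
In particular $\sum_\omega\|Q_\omega\|_\op\le4L\Gamma$, so $J$ grows at most linearly in $\xi$. Since $v_i$ does not depend on $\xi_i$, Gaussian integration by parts gives, for $\varphi\in C_c^\infty(\R^d)$,
\[
\E[Y\cdot\nabla\varphi(Y)]=\sum_{i,k}\E\big[\sqrt{v_i}\,J_{ki}\,\partial_k\partial_i\varphi(Y)\big]=\E[\Xi:\nabla^2\varphi(Y)].
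\]

We now modify the kernel. With $s(\omega)=\lfloor\frac12\log_2\gamma_\omega\rfloor$, set
\[
\Theta_1=\cT_0(\diag x)+\sum_\omega\cT_{s(\omega)}(DQ_\omega),\qquad\Theta_2=\diag(v_i-L-x_i).
\]
The series converges absolutely, and $\Theta=\Theta_1+\Theta_2$ is square integrable. The difference $\Theta-(\Xi-LI)$ is antisymmetric, so \eqref{eq:stein} holds.

Fix $k$, and let $\zeta\sim\mathcal N(0,I)$ be independent of $\xi$. Proposition~\ref{prop:haar} gives
\[
\one_k\cdot\cT_{s(\omega)}(DQ_\omega)\zeta=\xi\cdot\diag(\delta)\cA_\omega\zeta .
\]
Proposition~\ref{prop:expo} applies to this term with $y=\xi$ and $\sigma=8\rho_\omega\gamma_\omega^{1/4}/\sqrt L$. Next, Proposition~\ref{prop:haar} with the identity in place of $Q$, and $\rho=\gamma=1$, gives a deterministic matrix $\cA_0$ such that
\[
\one_k\cdot\cT_0(\diag x)\zeta=x\cdot\cA_0\zeta=\eta\cdot r^\top\cA_0\zeta .
\]
By \eqref{eq:subg}, Proposition~\ref{prop:expo} applies to this term with $y=\eta/\sqrt{2L}$ and $\sigma=8\sqrt{2L}\,\Gamma$. By \eqref{eq:words}, all these values of $\sigma$ add up to at most $50\sqrt L\,\Gamma$. Jensen's inequality, with weights proportional to them, gives
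\[
\E\exp\Big(\frac{|\one_k\cdot\Theta_1\zeta|}{200\sqrt L\,\Gamma}\Big)\le2d .
\]
Sum over $k$, and use $y_+\le ce^{y/c}$ with $c=200\Gamma$. We obtain
\[
\E\big(\|\Theta_1\zeta/\sqrt L\|_*-600\Gamma\ell\big)_+\le400\Gamma d^2e^{-3\ell}\le C\Gamma e^{-\ell}.
\]
For $\Theta_2$, note that $|v_i-L-x_i|\le|x_i|\,\mathbb I\{|x_i|>L/4\}$. The Cauchy--Schwarz inequality and \eqref{eq:trunc} give
\[
\E\|\Theta_2\zeta/\sqrt L\|_*\le2d\,\Gamma e^{-A\ell/128}\le C\Gamma e^{-\ell}.
\]
Apply Proposition~\ref{prop:transport} with $\Psi(y)=(\|y\|_*-600\Gamma\ell)_+$. It couples $Y$ with $Y^*\sim\mathcal N(0,LI)$ so that $\E\Psi(Y-Y^*)\le C\Gamma e^{-\ell}$. By Markov's inequality, for a suitable $C$, the following event is likely:
\[
\Omega_4=\{\|Y-Y^*\|_*\le C\Gamma\ell\}.
\]

\subsubsection{Completion of the proof}\label{sec:end}

Take a Brownian motion $B$ with $B(iL)-B((i-1)L)=Y_i^*$ for $i\le d$, and glue the couplings of $(N,W)$, $(Y,Y^*)$ and $(Y^*,B)$. Let $\Omega_5$ be the event $\Omega_3$ with $B$ in place of $W$. On $\Omega_4\cap\Omega_5$ we have $\|S-B\|_{dL}\le C\varepsilon$. Together with \eqref{eq:step1} and Proposition~\ref{prop:gamma}, this gives
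\[
\|M-B\circ m\|_T\le C\varepsilon\le CK\ell\qquad\text{on }\Omega_1\cap\dots\cap\Omega_5 .
\]
This proves \eqref{eq:main} for $T<\infty$.

For $T=\infty$, apply this result on $[0,T']$ with $\ell+1$ in place of $\ell$. By Doob's inequality, the probability that $M$ or $B\circ m$ oscillates by more than one after $T'$ is at most $C(m(\infty)-m(T'))$. Taking $T'$ large proves \eqref{eq:main}.

Next, \eqref{eq:main} and the Gaussian maximal inequality give
\[
\PP\big(\|M\|_T>\sqrt{2m(T)\ell}+CK\ell\big)\le3e^{-\ell}\qquad\text{for all }\ell\ge\ell_0 .
\]
This concerns only the law of $M$, so we may integrate over $\ell$ to get
\begin{equation}\label{eq:mom}
\big(\E\|M\|_T^p\big)^{1/p}\le C_p\big(\sqrt{m(T)\ell_0}+K\ell_0\big)\qquad(p\ge1).
\end{equation}
The same bound holds for $B\circ m$. Use the coupling in \eqref{eq:main} with $\ell=2p\ell_0$, and apply the Cauchy--Schwarz inequality on the exceptional event. The left side of \eqref{eq:mainLp} is then at most
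\[
2CpK\ell_0+2C_{2p}\,e^{-\ell_0}\big(\sqrt{m(T)\ell_0}+K\ell_0\big),
\]
which proves \eqref{eq:mainLp}. The claims about $N$ follow from \eqref{eq:resolvent}, since $N-m-\cR(B\circ m)=\cR(M-B\circ m)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We show that $m+\cR(B\circ m)$ has a drop of logarithmic size, whereas $N$ never decreases. We use two facts about a centered Gaussian vector $(U_1,\dots,U_d)$ \cite[Theorems~13.4 and~5.8]{BLM}. If $\E(U_i-U_j)^2\ge L$ for all $i\ne j$, then $\E\max_iU_i\ge c_0\sqrt{L\log d}$, where $c_0>0$ is absolute. If all variances are at most $\sigma^2$, then $\PP(\max_iU_i\le\E\max_iU_i-y)\le e^{-y^2/(2\sigma^2)}$ for $y>0$.

In this proof let $L=(c_0^2/32)\log m(T)$ and $d=\lfloor m(T)/L\rfloor$. If $m(T)$ exceeds an absolute constant, then $\log d\ge\frac12\log m(T)$. Define $J_1,\dots,J_d$ by \eqref{eq:cells}, so that $\int_{J_i}q=L$. The increment of $\cR(B\circ m)$ over $J_i$ is
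\[
-U_i:=\int\phi_i(s)\,dB(m(s)),\qquad\phi_i(s)=\mathbb I_{J_i}(s)+\sum_{l\ge1}\int_{J_i}h^{*l}(t-s)\,dt .
\]
For $i<j$ we have $\phi_i=0$ and $\phi_j\ge1$ on $J_j$, so $\E(U_i-U_j)^2\ge L$. The $l$th term of $\phi_i$ is at most $a_l$, and by \eqref{eq:excess} its integral against $q$ is at most $L$. Its norm in $L^2(q)$ is therefore at most $\sqrt{a_lL}$, and so $\E U_i^2\le\Gamma^2L$.

Since $\frac12c_0\sqrt{L\log d}\ge2L$, the two facts give
\[
\PP\big(\max_iU_i\ge2L\big)\ge1-\exp\Big(-\frac{c_0^2\log d}{8\Gamma^2}\Big)\ge1-m(T)^{-c_0^2/(16\Gamma^2)} .
\]
On this event, $m+\cR(B\circ m)$ drops by at least $L$ over some $J_i$. It then differs from $N$ by at least $L/2$ at an endpoint of $J_i$. Proposition~\ref{prop:gamma} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

From now on, $C$ may depend on $h$, $f$, $\mu$ and $p$, and in this section also on $T$. Write $N=N^{(0)}+N^{(1)}$ as in Section~\ref{sec:rep}. The mean of $N^{(0)}$ is $n\psi$, so Theorem~\ref{thm:main} and Brownian scaling give
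\begin{equation}\label{eq:N0}
\cW_{p,T}\Big(\frac{N^{(0)}-n\psi}{\sqrt n},\,H\Big)\le C_pK_T^2\,\frac{\log(e+n\psi(T))}{\sqrt n}.
\end{equation}
By Theorem~\ref{thm:lower}, the left side is at least $c\log n/\sqrt n$ for large $n$. The mean of $N^{(1)}_T$ is $\mu\int_0^TK_s\,ds\le\mu TK_T$, so \eqref{eq:resolvent} and \eqref{eq:mom} give
\begin{equation}\label{eq:N1}
\big(\E(N_T^{(1)})^p\big)^{1/p}\le C_pK_T^2(1+\mu TK_T).
\end{equation}
This does not depend on $n$. The triangle inequality gives both bounds for $N$.

If $h$ is right-continuous and of locally bounded variation, Fubini's theorem gives
\begin{equation}\label{eq:Z}
Z_t-nz(t)=\int_{[0,t]}(N-n\psi)(t-u)\,dh(u).
\end{equation}
Thus one linear map, bounded for $\|\cdot\|_T$, sends $N-n\psi$ to $Z-nz$ and $H$ to $G$. This proves the upper bound for $Z$. When $h(t)=\alpha e^{-\beta t}$, the map has the bounded inverse $y\mapsto y/\alpha+(\beta/\alpha)\int_0^{\cdot}y$, which proves the lower bound. \qed

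\subsection{Proofs of Theorem~\ref{thm:long} and Corollary~\ref{cor:bm}}

We use $\psi(t)=\int_0^tf(s)K_{t-s}\,ds\le\|f\|_{L^1}K_t$. We also use the standard fact that a renewal measure gives an interval $(x,x+y]$ no more mass than it gives $[0,y]$.

\subsubsection{Super-critical case}

The function $e^{-\kappa t}R(t)$ is the renewal density of the probability density $e^{-\kappa t}h(t)$. Its integrals over unit intervals are therefore bounded. Hence $K_t\le Ce^{\kappa t}$ and $\psi(t)\le Ce^{\kappa t}$, and every locally bounded function $y$ satisfies
\begin{equation}\label{eq:weight}
\sup_{t\ge0}e^{-\kappa t}|\cR y(t)|\le C\sum_{j\ge1}e^{-\kappa j}\|y\|_j .
\end{equation}
First let $\mu=0$. Use the coupling in \eqref{eq:mainLp} with $p=1$ and $T=\log n/(3\kappa)$, and put $y=M-B\circ m$. For $j\le T$ we have $\E\|y\|_j\le Cn^{1/3}\log n$. For $j>T$, Doob's inequality gives $\E\|y\|_j\le4\sqrt{m(j)}\le C\sqrt n\,e^{\kappa j/2}$. So the right side of \eqref{eq:weight} has mean at most
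\[
Cn^{1/3}\log n+C\sqrt n\,e^{-\kappa T/2}\le Cn^{1/3}\log n .
\]
Dividing by $\sqrt n$ proves (i) for $\mu=0$.

For $\mu>0$, we have $\E N_t^{(1)}\le Ce^{\kappa t}$. Apply \eqref{eq:weight} and Doob's inequality to the martingale part of $N^{(1)}$. With \eqref{eq:resolvent}, this gives $\E\sup_te^{-\kappa t}N_t^{(1)}\le C$, so (i) still holds. \qed

\subsubsection{Critical and sub-critical cases}

If $\|h\|_{L^1}=1$, then $t\mapsto K_t$ is a renewal function and hence subadditive. Choose $T_0$ with $\int_0^{T_0/4}f>0$. For $T\ge T_0$,
\[
s_T^2=\int_0^TK_{T-s}^2\,d\psi(s)\ge K_{T/2}^2\,\psi(T/2)\ge K_{T/2}^2K_{T/4}\int_0^{T/4}f\ge\frac{K_T^3}{16}\int_0^{T_0/4}f .
\]
Dividing \eqref{eq:N0} by $s_T$ proves the bound in (ii). The last claim of (ii) holds because $K_T\le C(1+T)$.

If $\|h\|_{L^1}<1$, then $K_\infty$ and $\psi(\infty)$ are finite. Part (iii) follows from \eqref{eq:N0}, \eqref{eq:N1} and \eqref{eq:Z}. \qed

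\subsubsection{Proof of Corollary~\ref{cor:bm}}

Here $m(t)=\mu\int_0^tK_s\,ds$, so
\[
0\le\mu K_\infty t-m(t)\le\mu\int_0^\infty uR(u)\,du=\mu K_\infty^2\int_0^\infty uh(u)\,du<\infty .
\]
Therefore $\sup_{t\le T}|B(m(t))-B(\mu K_\infty t)|$ is at most the largest of $O(T)$ oscillations of $B$ over intervals of a fixed length. Its $L^p$ norm is $O(\sqrt{\log T})$. Combine this with \eqref{eq:mainLp} and rescale. \qed

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:gamma}}

The lower bound is clear. Since $\sum_la_l=K$, some $l_*$ with $1\le l_*\le\lceil2K\rceil\le3K$ has $a_{l_*}\le1/2$. Since $a_{l+l'}\le a_la_{l'}$, we get $a_{kl_*+j}\le2^{-k}a_j$. Therefore
\[
\sum_{l\ge0}a_l^{1/4}\le\frac1{1-2^{-1/4}}\sum_{0\le j<l_*}a_j^{1/4}\le7\sum_{0\le j<l_*}(1+a_j)\le28K .
\]
Adding $\sum_la_l=K$ gives the result. \qed

\subsection{Proof of Proposition~\ref{prop:transport}}

For $0\le\theta\le\pi/2$, let $Y_\theta=\cos\theta\,Y+\sin\theta\sqrt L\,\zeta$. Take $\varphi\in C_c^\infty(\R^d)$ and $0<\theta<\pi/2$. Applying \eqref{eq:stein} with $\zeta$ held fixed gives
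\[
\E[Y\cdot\nabla\varphi(Y_\theta)]=\cos\theta\;\E[(LI+\Theta):\nabla^2\varphi(Y_\theta)].
\]
Gaussian integration by parts in $\zeta$ gives
\begin{align*}
\E[\zeta\cdot\nabla\varphi(Y_\theta)]&=\sqrt L\sin\theta\;\E[I:\nabla^2\varphi(Y_\theta)],\\
\E[\Theta\zeta\cdot\nabla\varphi(Y_\theta)]&=\sqrt L\sin\theta\;\E[\Theta:\nabla^2\varphi(Y_\theta)].
\end{align*}
Let $w_\theta(y)$ be a jointly Borel version of $\E[\Theta\zeta/\sqrt L\mid Y_\theta=y]$. The three identities yield
\[
\frac d{d\theta}\E\varphi(Y_\theta)=-\sin\theta\cos\theta\;\E[\Theta:\nabla^2\varphi(Y_\theta)]=-\cos\theta\;\E[w_\theta(Y_\theta)\cdot\nabla\varphi(Y_\theta)].
\]
So the laws of $Y_\theta$ form a weakly continuous solution of the continuity equation with velocity $-\cos\theta\,w_\theta$. Moreover $\E|w_\theta(Y_\theta)|^2\le\E\|\Theta\|_\HS^2/L$ for every $\theta$.

The superposition principle \cite[Theorem~8.2.1]{AGS} states that a weakly continuous solution with square integrable velocity is the family of marginals of a random integral curve. Thus there is a random absolutely continuous path $(y_\theta)$ such that $y_\theta$ has the law of $Y_\theta$ for every $\theta$, and
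\[
y_0-y_{\pi/2}=\int_0^{\pi/2}w_\theta(y_\theta)\cos\theta\,d\theta .
\]
Take $(y_0,y_{\pi/2})$ as the coupling. Since $\cos\theta\,d\theta$ is a probability measure on $[0,\pi/2]$, two uses of Jensen's inequality give
\[
\E\Psi(y_0-y_{\pi/2})\le\int_0^{\pi/2}\E\Psi(w_\theta(Y_\theta))\cos\theta\,d\theta\le\E\Psi\big(\Theta\zeta/\sqrt L\big).
\]
This is the claimed inequality. \qed

\subsection{Proof of Proposition~\ref{prop:haar}}

For $j\in\mathbb Z$ let $u_j=\sum_{j'<j}\Delta_{j'}\one_k$, where $j'$ ranges over $\{0,\dots,\nu\}$. Then $u_j=0$ for $j\le0$ and $u_j=\one_k$ for $j>\nu$. For $1\le j\le\nu$, the vector $u_j=\one_k-\Pi_j\one_k$ is supported on one block of length $2^j$. In all cases
\[
\|u_j\|_{\ell^\infty}\le1,\qquad\|u_j\|_{\ell^1}\le2^j .
\]
By the definition of $\cT_s$,
\[
\one_k\cdot\cT_s(E)\zeta=\sum_{j=0}^\nu\big(u_{j+s}\cdot E\Delta_j\zeta+\Delta_j\zeta\cdot Eu_{j-s+1}\big).
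\]
For $E=\diag(y)Q$ this equals $y\cdot\cA\zeta$, where
\[
\cA=\sum_{j=0}^\nu\cA_j\Delta_j,\qquad\cA_j=\diag(u_{j+s})Q+\diag(Qu_{j-s+1}).
\]
Row $i$ of $\cA$ depends linearly on row $i$ of $Q$, and on no other row.

Let $w_j(i)$ be the $\ell^1$ norm of row $i$ of $\cA_j$. Since $2^s\le\sqrt\gamma<2^{s+1}$, the hypotheses on $Q$ give
\[
\|w_j\|_{\ell^\infty}\le2\rho,\qquad\|w_j\|_{\ell^1}\le\rho2^{j+s}+\rho\gamma2^{j-s+1}\le5\rho\sqrt\gamma\,2^j .
\]
Consequently
\begin{equation}\label{eq:gram}
w_j\cdot w_{j'}\le10\rho^2\sqrt\gamma\;2^{\min(j,j')}.
\end{equation}
The vector $\Delta_j\zeta$ is constant on blocks of length $2^j$, so $\|\Delta_j\zeta\|_{\ell^\infty}\le2^{-j/2}|\Delta_j\zeta|$. Hence $|(\cA\zeta)_i|\le\sum_jw_j(i)2^{-j/2}|\Delta_j\zeta|$. By \eqref{eq:gram} and $\sum_{j\in\mathbb Z}2^{-|j|/2}<6$,
\[
|\cA\zeta|^2\le10\rho^2\sqrt\gamma\sum_{j,j'}2^{-|j-j'|/2}|\Delta_j\zeta|\,|\Delta_{j'}\zeta|\le60\rho^2\sqrt\gamma\,|\zeta|^2 .
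\]
By duality, $|\Delta_jy|\le2^{-j/2}\|y\|_{\ell^1}$ for every $y$. The orthogonality of the $\Delta_j$ and \eqref{eq:gram} then give
\[
\|\cA\|_\HS^2=\sum_j\|\cA_j\Delta_j\|_\HS^2\le\sum_j2^{-j}|w_j|^2\le10\rho^2\sqrt\gamma\,(\nu+1).
\]
Both norm bounds follow. \qed

\subsection{Proof of Proposition~\ref{prop:expo}}

Let $\theta=\pm1/(4\sigma)$. For fixed $\zeta$, the variable $(\cA\zeta)_i$ is $\cF_{i-1}$-measurable. Successive conditioning gives
\[
\E\exp\big(2\theta\,y\cdot\cA\zeta-2\theta^2|\cA\zeta|^2\big)\le1 .
\]
By the Cauchy--Schwarz inequality, $\E e^{\theta y\cdot\cA\zeta}\le(\E e^{2\theta^2|\cA\zeta|^2})^{1/2}$. Let $e_1,\dots,e_d$ be the eigenvalues of $\cA^\top\cA$. Then $4\theta^2e_i\le1/4$ and $\sum_i4\theta^2e_i\le(\nu+1)/4$. Integrating over $\zeta$ first, and using $-\log(1-x)\le2x$ for $0\le x\le1/2$, we get
\[
\E e^{2\theta^2|\cA\zeta|^2}=\E\prod_i(1-4\theta^2e_i)^{-1/2}\le e^{(\nu+1)/4}\le d^2 .
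\]
Adding the bounds for the two signs of $\theta$ completes the proof. \qed

\end{document}
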